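\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\inl}{{\mathrm{in}}}
\newcommand{\out}{{\mathrm{out}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Smooth Transonic Flows through a Flat Throat: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Wang and Xin that a de Laval nozzle with a
sufficiently flat throat carries a unique smooth transonic potential flow whose sonic curve is the
throat. The subsonic part is obtained from a linear elliptic problem with an explicit barrier, and
the supersonic part from one a priori bound for a second derivative of a Riemann invariant.
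A pointwise comparison of Riemann invariants yields uniqueness among all $C^2$ solutions, with no
condition on their rates at the sonic curve. The acceleration is Lipschitz continuous up to the
boundary, except possibly at the two corners of the inlet. We show that the original statement
needs a compatibility condition at these two points, and that this condition is also sufficient.
\\[6pt]
{\sl 2020 MR Subject Classification:} 76H05 35M12 76N10
\end{abstract}

\tableofcontents

\section{Introduction}

We consider steady, isentropic and irrotational flows of a polytropic gas which accelerate smoothly
from subsonic to supersonic speed in a symmetric plane de Laval nozzle. Their velocity potential
solves
\begin{equation}\label{potential}
\operatorname{div}\big(\rho(|\nabla\varphi|^2)\nabla\varphi\big)=0,\qquad
\rho(q^2)=\Big(1-\frac{\gamma-1}{2}q^2\Big)^{1/(\gamma-1)},\quad\gamma>1.
\end{equation}
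This equation changes from elliptic to hyperbolic type at the speed $c_*=\sqrt{2/(\gamma+1)}$.

The classical examples of such flows are power series solutions, for which the walls are not
prescribed; see Bers \cite{Bers} and Courant and Friedrichs \cite{CF}. Perturbations of accelerating
flows were treated by Kuz'min \cite{Kuz}. Wang and Xin \cite{WX,WX19} solved the problem for a given
short nozzle whose wall $y=f(x)$ has curvature comparable to $|x|^\lambda$, $\lambda>2$, near the
throat $x=0$. Their flow is sonic exactly on the throat and crosses it orthogonally, so all its
sonic points are exceptional in the sense of Bers. It was continued to infinite nozzles in
\cite{WX15}. Other geometries were studied in \cite{WX21,W22,QWZ}, and a quasi two-dimensional model
with vorticity in \cite{WeX}.

The proof in \cite{WX} is long because the equation degenerates strongly on both sides of the throat.
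Upstream, it uses a continuation in the speed at the throat, a comparison principle for weak
solutions of a degenerate equation, and several families of barriers. Downstream, a characteristic is
reflected infinitely often as it is traced back towards the throat. The reflections are summed inside
a contraction argument, which is placed inside a Schauder argument, and the construction is repeated
for second derivatives. Uniqueness is then proved by weighted energy estimates, among solutions having
the same rates as the constructed one. We know of no other proof of the theorem. The recent work
\cite{QWZ}, on a weaker degeneracy, also proceeds through singular linear systems and a fixed point,
and proves uniqueness within a class of given rates.

Our proof rests on three observations. First, the deviation of the subsonic flow from its
quasi-one-dimensional approximation has a potential which vanishes on the wall and on the axis.
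One explicit barrier shows that it is of higher order, and linear Schauder theory does the rest.
Second, after reflection in the axis the supersonic flow is described by a single Riemann invariant
$r$. All the required bounds follow from one for $r_{\psi\psi}$, where $\psi$ is the stream function,
and the only nonintegrable coefficient in the equation for $r_{\psi\psi}$ has a favorable sign. So one
can start from a uniform supersonic state and let it become sonic, without solving any singular
problem. Third, the flow is expansive and the Mach angle is monotone in the speed. Hence its distance
from a second flow, measured in Riemann invariants, cannot have a positive maximum.

One point in the statement has to be corrected. Theorem 3.6 of \cite{WX} asserts that the potential is
$C^{2,1}$ in the closed nozzle. This can fail at the two corners of the inlet, and it does fail for
$f(x)=1+x^6$ with a circular inlet. We prove every other assertion of that theorem, and we determine
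exactly when the one at the corners holds. Our references to \cite{WX} concern the arXiv text.

Several ingredients come from \cite{WX}: the use of the potential plane, the rates, the identity for
the mean of $A(q)$ over an equipotential line, the rescaling in the Schauder estimates, and the short
uniqueness proof in $\S\,3.4$. A damping sign related to the one above is used there too. The delay in
$\S\,4.1$ is Tonelli's device from the theory of ordinary differential equations. That expansion
favors uniqueness is familiar from the $L^2$ theory of rarefaction waves \cite{DiP,CFL}, and
logarithmic singularities at right angles are classical \cite{Gr}. The results used without proof are
Schauder's fixed point theorem, linear Schauder theory, and local solvability for strictly hyperbolic
systems. The last two are stated in $\S\,3.2$ and $\S\,4.1$.

In $\S\,2$ we formulate the problem, state the results and reduce them to the two halves of the
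nozzle. The convergent half is treated in $\S\,3$ and the divergent half in $\S\,4$.

\section{Formulation of the problem and main results}

\subsection{Governing equations}

Let $q<\sqrt{2/(\gamma-1)}$ be the speed, $M=q\rho^{(1-\gamma)/2}$ the Mach number, $\theta$ the flow
angle and $\psi$ the stream function, so that
\[
\nabla\varphi=q(\cos\theta,\sin\theta),\qquad\nabla\psi=\rho q(-\sin\theta,\cos\theta).
\]
Where $q>0$, one may use $t=\varphi$ and $\psi$ as local coordinates. Then \eqref{potential} becomes
the Chaplygin system
\begin{equation}\label{chap}
\theta_\psi+A(q)_t=0,\qquad\theta_t=B(q)_\psi,
\end{equation}
where $A'=(1-M^2)/(\rho q)$, $B'=\rho/q$ and $A(c_*)=B(c_*)=0$. Set
\[
v=-A(q),\qquad J=\frac1{\rho q},\qquad\text{so that}\quad dJ=\frac{dv}q .
\]
The system \eqref{chap} says precisely that the form
\begin{equation}\label{form}
dx+i\,dy=e^{i\theta}\big(q^{-1}dt+iJ\,d\psi\big)
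\end{equation}
is closed. Since $v$ has a nondegenerate minimum $0$ at $c_*$, on either side of $c_*$ the speed is a
smooth function of $\sqrt v$. For small $v$,
\begin{equation}\label{qv}
|q-c_*|\asymp v^{1/2},\qquad|d^jq/dv^j|\le C_jv^{1/2-j}\quad(j\ge1).
\end{equation}
Here $X\asymp Y$ means $C^{-1}Y\le X\le CY$.

\subsection{The transonic flow problem in the nozzle}

The upper half $\Omega$ of the nozzle is bounded by the $x$-axis, the wall $y=f(x)$
$(l_-\le x\le l_+)$, a given inlet $\Gamma_\inl:x=g(y)$ $(0\le y\le f(l_-))$ and a free outlet
$\Gamma_\out$. The outlet is a $C^1$ graph over $y$ in $\{x>0\}$ which joins the axis to
$(l_+,f(l_+))$. Here $l_-<0<l_+$, $f(0)>0$ and $f'(0)=0$. Write $\Omega_\pm=\Omega\cap\{\pm x>0\}$.

Let $\lambda_\pm>2$, $\delta_{i,\pm}>0$ and $0<\alpha<1$. We assume that $f$ is $C^4$ on $[l_-,0]$
and $C^3$ on $[0,l_+]$, that $g\in C^{3,\alpha}$, and that
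\begin{gather}
\delta_{1,-}|x|^{\lambda_-}\le f''\le\delta_{2,-}|x|^{\lambda_-},\quad
|f'''|\le\delta_{3,-}|x|^{\lambda_-/4+1/2},\quad|f^{(4)}|\le\delta_{4,-}\quad(x<0),\label{H1}\\
\delta_{1,+}x^{\lambda_+}\le f''\le\delta_{2,+}x^{\lambda_+},\quad
|f'''|\le\delta_{3,+}x^{\lambda_+-1}\quad(x>0),\label{H2}\\
g'(0)=0,\quad g(f(l_-))=l_-,\quad g'(f(l_-))=-f'(l_-),\quad
\Big|\Big(\frac{g'}{\sqrt{1+g'^2}}\Big)''\Big|\le|l_-|^{3\lambda_-/2}.\label{H3}
\end{gather}
The problem is to find $\Gamma_\out$ and a solution of \eqref{potential} in $\Omega$ such that
\begin{align}
&\varphi\text{ is constant on }\Gamma_\inl\text{ and on }\Gamma_\out,\label{P1}\\
&\nabla\varphi\text{ is tangent to the wall and to the axis},\label{P2}\\
&\varphi=0\text{ and }\nabla\varphi=(c_*,0)\text{ on the throat }x=0,\label{P3}\\
&q<c_*\text{ in }\Omega_-,\qquad q>c_*\text{ in }\Omega_+.\label{P4}
\end{align}
The two constants in \eqref{P1} are free. The sign in \eqref{P3} is the convention that the gas moves
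from the inlet to the outlet.

The mass flux is $m=c_*\rho(c_*^2)f(0)$. Dividing $x$, $y$ and $\varphi$ by $m$ only changes the
constants in the hypotheses and the estimates, so from now on the flux is $1$. On each side of the
throat we drop the index $\pm$ when this is harmless, and put
\[
k=\lambda/4+1/2>1 .
\]
Constants may depend on $\gamma$, $m$, $\lambda$ and the $\delta_i$, but not on $l_\pm$. A constant is
called \emph{basic} if it does not depend on $\delta_3$ or $\delta_4$. We always take $|l_\pm|$
sufficiently small in terms of $\gamma$, $m$, $\lambda$ and the $\delta_i$.

\subsection{The problem in the potential plane}

Let $s\in[-L_-,L_+]$ be the arc length on the wall, measured from the throat, and let $\Theta(s)$ be
the inclination of the wall. Then
\[
\Theta'=f''(1+f'^2)^{-3/2},\qquad\Theta''=f'''(1+f'^2)^{-2}-3f'f''^2(1+f'^2)^{-3},
\]
and therefore
\begin{gather}
\Theta(0)=0,\qquad\Theta'(s)\asymp|s|^{4k-2},\label{Th1}\\
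|\Theta''|\le C|s|^k,\quad|\Theta'''|\le C\quad(s<0),\qquad
|\Theta''|\le Cs^{4k-3}\quad(s>0).\label{Th2}
\end{gather}
Regard $\Theta_\inl=-\arctan g'$ as a function of the arc length $\sigma\in[0,L_\inl]$ on the inlet,
measured from the axis. Then $\Theta_\inl'=-(g'/\sqrt{1+g'^2})'$. By \eqref{H3}, the function
$g'/\sqrt{1+g'^2}$ is $O(L_-^{4k-1})$ at both ends and its second derivative is $O(L_-^{6k-3})$.
Since $6k-3>4k-1$, we get $L_\inl\asymp1$ and
\begin{equation}\label{Thin}
\Theta_\inl(0)=0,\quad\Theta_\inl(L_\inl)=\Theta(-L_-),\quad
|\Theta_\inl'|\le CL_-^{4k-1},\quad|\Theta_\inl''|\le CL_-^{6k-3}.
\end{equation}
The constants in \eqref{Th1} and \eqref{Thin} are basic.

Given a speed $q(t,\psi)$, define $S$, $\zeta_\pm$, $\vartheta$ and $h$ by
\begin{equation}\label{data}
S(t)=\int_0^t\frac{d\tau}{q(\tau,1)},\quad S(\zeta_\pm)=\pm L_\pm,\quad\vartheta=\Theta\circ S,\quad
h(\psi)=\Theta_\inl\Big(\kappa\int_0^\psi J(\zeta_-,\eta)\,d\eta\Big),
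\end{equation}
where $\kappa=L_\inl/\int_0^1J(\zeta_-,\eta)\,d\eta$. In particular $h(0)=0$ and
$h(1)=\vartheta(\zeta_-)$. We shall solve \eqref{chap} in $[\zeta_-,\zeta_+]\times[0,1]$ with
\begin{gather}
\theta(t,0)=0,\qquad\theta(t,1)=\vartheta(t),\qquad(q,\theta)(0,\psi)=(c_*,0),\label{B1}\\
\theta(\zeta_-,\psi)=h(\psi).\label{B2}
\end{gather}

\begin{lemma}\label{back}
Let $(q,\theta)\in C^1([\zeta_-,\zeta_+]\times[0,1])$ satisfy \eqref{chap}, \eqref{B1} and \eqref{B2}.
Suppose that $|q-c_*|+|\theta|$ is small and that $q-c_*$ has the sign of $t$. Then $\kappa=1$, and
\eqref{form} defines a $C^2$ diffeomorphism onto a closed nozzle $\overline\Omega$, in which
$\varphi=t$ solves \eqref{potential}, \eqref{P1}--\eqref{P4}.
\end{lemma}

\begin{proof}
Integrate \eqref{form} from the origin. The differential of the resulting map is close to a constant
invertible matrix and the rectangle is convex, so the map is a diffeomorphism onto its image. By
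\eqref{B1}, it sends $\psi=0$ into the axis and $t=0$ onto the throat. The image of $\psi=1$ passes
through $(0,f(0))$ and has inclination $\Theta(S)$ at arc length $S$, so it is the wall. By
\eqref{B2}, the image of $t=\zeta_-$ is a translate of $\kappa^{-1}\Gamma_\inl$. It joins the axis to
$(l_-,f(l_-))$; hence $\kappa=1$ and it is $\Gamma_\inl$. The image of $t=\zeta_+$ is a graph over
$y$, which we take as $\Gamma_\out$. Inverting \eqref{form} gives the formulas for $\nabla\varphi$ and
$\nabla\psi$ in $\S\,2.1$, and these imply \eqref{potential} and \eqref{P1}--\eqref{P4}.
\end{proof}

\subsection{Main results}

We begin with the convergent part of the nozzle.

\begin{theorem}\label{sub}
Assume \eqref{H1} and \eqref{H3}, with $|l_-|$ sufficiently small. Then \eqref{chap}, \eqref{B1},
\eqref{B2} has a solution $(q,\theta)$ on $[\zeta_-,0]\times[0,1]$. It is $C^{1,\beta}$ for every
$\beta<1$, is locally $C^{1,1}$ away from the points $(\zeta_-,0)$ and $(\zeta_-,1)$, and satisfies
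\begin{align}
&c_*-q\asymp|t|^{2k},&&|q_t|\le C|t|^k,&&|q_\psi|\le C|t|^{4k-2}&&(\zeta_-\le t<0),\label{E1}\\
&|q_{tt}|\le C,&&|q_{t\psi}|\le C|t|^k,&&|q_{\psi\psi}|\le C|t|^{2k}&&(\zeta_-/2\le t<0).\label{E2}
\end{align}
The constants in \eqref{E1} are basic.
\end{theorem}

In the divergent part the estimates are stated for $v=-A(q)$.

\begin{theorem}\label{sup}
Assume \eqref{H2}, with $l_+$ sufficiently small. Then \eqref{chap}, \eqref{B1} has a solution
$(q,\theta)\in C^{1,1}([0,\zeta_+]\times[0,1])$ with $q>c_*$ for $t>0$ and
\begin{align}
&v\asymp t^{4k},&&v_t\asymp t^{4k-1},&&|v_\psi|\le Ct^{6k-2},\label{E3}\\
&|v_{tt}|\le Ct^{4k-2},&&|v_{t\psi}|\le Ct^{5k-2},&&|v_{\psi\psi}|\le Ct^{6k-2}.\label{E4}
\end{align}
If $f'''\ge0$ on $[0,l_+]$, the constants in \eqref{E3} are basic.
\end{theorem}

Joining the two flows gives the main theorem.

\begin{theorem}\label{main}
Assume \eqref{H1}--\eqref{H3}, with $|l_\pm|$ sufficiently small. Then the problem \eqref{potential},
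\eqref{P1}--\eqref{P4} has exactly one solution $(\varphi,\Gamma_\out)$ with
$\varphi\in C^2(\overline\Omega)$. It satisfies \eqref{E1}--\eqref{E4}, belongs to
$C^{2,\beta}(\overline\Omega)$ for all $\beta<1$, and is $C^{2,1}$ on $\overline\Omega$ outside any
neighborhood of the two endpoints of $\Gamma_\inl$.
\end{theorem}

\begin{proof}
By \eqref{E1}, \eqref{E3} and \eqref{qv}, the first derivatives of $q$ tend to zero from both sides of
$t=0$. So do those of $\theta$, by \eqref{chap}. Thus the solutions of Theorems \ref{sub} and
\ref{sup} join to one which is $C^{1,1}$ across $t=0$. Lemma \ref{back} gives $\varphi$, and
$\nabla\varphi=q(\cos\theta,\sin\theta)$ gives its regularity. Uniqueness is proved in Propositions
\ref{usub} and \ref{usup}.
\end{proof}

It remains to describe the corners. Put $b=\rho^2/(1-M^2)$.

\begin{theorem}\label{corner}
Let $j\in\{0,1\}$. The solution of Theorem \ref{main} is $C^{2,1}$ near the endpoint of $\Gamma_\inl$
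where $\psi=j$ if and only if the number
\[
I_j=j\,\vartheta''(\zeta_-)+(bh')_\psi(\zeta_-,j)
\]
vanishes. If $f(x)=1+x^6$ and $\Gamma_\inl$ is the circular arc orthogonal to the wall and the axis,
then $I_1<0$ for all small $|l_-|$.
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem 3.6]{WX} contain \eqref{H1}--\eqref{H3} and $f'''\ge0$ on $[0,l_+]$.
(The sign condition is omitted in the restatement in \cite{WX15}.) Since $\lambda=4k-2$, the estimates
\eqref{E2}--\eqref{E4} are those of \cite{WX}, where $Q=-v$. The remaining ones follow from
\eqref{E1}, which implies $|q_\psi|\le C|t|^{\lambda/2+1}$,
$|q_\psi|\le C|\zeta_-|^{\lambda-1/2}|t|^{1/2}$ and a Lipschitz bound for $A(q)$. The example in
Theorem \ref{corner} satisfies all the hypotheses of \cite{WX} with $\lambda_\pm=4$; its inlet is the
reference arc used there. By uniqueness, it has no solution in $C^{2,1}(\overline\Omega)$.
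\end{remark}

\section{Subsonic-sonic flows upstream of the throat}

In this section $L=L_-$, $\zeta=\zeta_-$ and $n=6k-2$, and we may assume $\alpha\le1/2$. For subsonic
flows, \eqref{chap} reads
\begin{equation}\label{ell}
v_t=\theta_\psi,\qquad a(v)\theta_t+v_\psi=0,\qquad a=1/b=(1-M^2)/\rho^2 .
\end{equation}
By \eqref{qv}, $a\asymp v^{1/2}$ and $|a^{(j)}|\le C_jv^{1/2-j}$ for small $v$. We look for a
solution of the form
\begin{equation}\label{ansatz}
v=F(t)+w_\psi,\qquad\theta=\vartheta(t)\psi+w_t,\qquad F(t)=\int_0^t\vartheta(\tau)\,d\tau .
\end{equation}
The first equation of \eqref{ell} is then automatic. The second one and the boundary conditions lead to
\begin{equation}\label{lin}
\begin{aligned}
&aw_{tt}+w_{\psi\psi}=-a\vartheta'\psi&&\text{in }(\zeta,0)\times(0,1),\\
&w=0&&\text{on }\psi=0,\ \psi=1\text{ and }t=0,\\
&w_t=h_0(\psi):=h(\psi)-h(1)\psi&&\text{on }t=\zeta .
\end{aligned}
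\end{equation}

\subsection{A comparison principle}

\begin{lemma}\label{barrier}
Let $\zeta<\tau\le0$, and let $\mathcal L=a\partial_t^2+\partial_\psi^2+p_1\partial_\psi+p_0$ in
$(\zeta,\tau)\times(0,1)$, with $0<a\le t^2/(4n^2)$ and $|p_0|+|p_1|\le1/4$. Let $u$ be continuous on
the closed rectangle, $C^2$ inside, and $C^1$ up to the open side $t=\zeta$. Suppose that
$|\mathcal Lu|\le N|t|^n$ inside, $|u_t|\le N|\zeta|^{n-1}$ on that side, and $|u|\le N|t|^n$ on the
rest of the boundary. Then $|u|\le2N|t|^n$.
\end{lemma}

\begin{proof}
For $\eta>0$ put $E=(|t|^n+\eta)(2-\psi^2)$. Then
\[
\mathcal LE\le\tfrac12|t|^n-\tfrac32(|t|^n+\eta)\le-|t|^n,\qquad E_t\le-|t|^{n-1}.
\]
Suppose $\mu=\max(u/E)>N$. Then $u-\mu E$ attains its maximum $0$ inside or on the open side
$t=\zeta$. The first case is excluded by $\mathcal L(u-\mu E)>0$, the second by $(u-\mu E)_t>0$. Thus
$u\le NE$, and likewise $-u\le NE$. Let $\eta\to0$.
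\end{proof}

\subsection{The linear problem}

Let $T=c_*L$. Denote by $\mathscr S$ the set of Lipschitz functions $\tilde v$ on $[-T,0]\times[0,1]$
with
\[
C_0^{-1}|t|^{4k}\le\tilde v\le C_0|t|^{4k},\qquad|\tilde v_t|\le|t|^{3k},\qquad
|\tilde v_\psi|\le|t|^{4k},
\]
where $C_0\ge1$ is fixed below. This set is convex and compact in the uniform norm, and it contains
$|t|^{4k}$ when $L$ is small.

Given $\tilde v\in\mathscr S$, let $\tilde q$ be the corresponding subsonic speed; for small $L$ it
lies in $[c_*/2,c_*]$. Put $a=a(\tilde v)$, and define $\zeta$, $\vartheta$, $h$ by \eqref{data} with
$\tilde q$. Then $-T\le\zeta\le-T/2$. By \eqref{Th1}, $\vartheta'\asymp|t|^{4k-2}$ with basic
constants that do not depend on $C_0$. So we can fix a basic $C_0$ for which
\begin{equation}\label{F}
2^{4k+1}C_0^{-1}|t|^{4k}\le F(t)\le\tfrac12C_0|t|^{4k}.
\end{equation}
Since $|\tilde q_t|\le C|t|^k$ by \eqref{qv}, it follows from \eqref{Th1}--\eqref{Thin} that
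\begin{equation}\label{dat2}
|\vartheta''|=\frac{|\Theta''-\Theta'\tilde q_t|}{\tilde q^2}\le C|t|^k,\qquad
|h''|=\Big|\kappa^2J^2\Theta_\inl''+\kappa\Theta_\inl'\frac{\tilde v_\psi}{\tilde q}\Big|
\le CL^{n-1},
\end{equation}
the last constant being basic. As $h_0(0)=h_0(1)=0$, the odd $2$-periodic extension of $h_0$ has
$C^{1,1}$ norm at most $CL^{n-1}$.

We write $C^\beta$ for the H\"older space of noninteger order $\beta>0$, and use the following facts
about a uniformly elliptic equation $au_{tt}+u_{\psi\psi}=G$ with $a,G\in C^\beta$
\cite[Chapter 6]{GT}. The Dirichlet problem in a rectangle is uniquely solvable for continuous
boundary data. Solutions are $C^{2+\beta}$ in the interior, and up to open boundary segments carrying
$C^{2+\beta}$ Dirichlet data or $C^{1+\beta}$ Neumann data. Their local $C^{2+\beta}$ norms are bounded
by a multiple of the sum of $\sup|u|$ and the norms of $G$ and of the data on a larger neighborhood.
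The multiple depends only on $\beta$, the neighborhoods, the ellipticity and $\|a\|_{C^\beta}$.

For $\zeta\le t_0<0$ put $t=t_0+|t_0|^k\xi$. Let $\|u\|_{\beta;t_0}$ be the $C^\beta$ norm of $u$, in
the variables $(\xi,\psi)$, on the window $\{|\xi|\le1,\ t\ge\zeta,\ 0\le\psi\le1\}$. Since $k>1$, we
have $|t|\asymp|t_0|$ on the doubled window $|\xi|\le2$.

\begin{lemma}\label{linear}
For each $\tilde v\in\mathscr S$, the problem \eqref{lin} has a unique continuous solution $w$ which is
$C^2$ on $[\zeta,0)\times[0,1]$. It is locally $C^{2+\beta}$ there for every $\beta<1$, and
\begin{equation}\label{w}
\|w\|_{5/2;t}\le C|t|^{5k-1},\qquad\zeta\le t<0 .
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness is Lemma \ref{barrier} with $N=0$. To remove the Neumann side, put $d=|\zeta|^k$ and
\[
w_0(t,\psi)=\frac d2\int_{\psi-(t-\zeta)/d}^{\psi+(t-\zeta)/d}h_0(\eta)\,d\eta .
\]
This function vanishes on $\psi=0,1$, and $\partial_tw_0=h_0$ on $t=\zeta$. On doubled windows meeting
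$t=\zeta$, its $C^{2,1}$ norm in $(\xi,\psi)$ is at most $CL^{7k-3}\le CL^{5k-1}$. Even reflection in
$t=\zeta$ turns the problem for $w-w_0$ into a Dirichlet problem with Lipschitz coefficient and right
side. The two corners of the inlet become inner points of its horizontal sides. Hence \eqref{lin} can
be solved on $(\zeta,\tau)\times(0,1)$, with $w=0$ on $t=\tau$, for any $\tau\in(\zeta,0)$. Since
$|a\vartheta'|\le C|t|^n$, Lemma \ref{barrier} gives $|w|\le C|t|^n\le C|t|^{5k-1}$.

On a doubled window the equation is
\[
|t_0|^{-2k}a\,w_{\xi\xi}+w_{\psi\psi}=-a\vartheta'\psi .
\]
By the definition of $\mathscr S$, the coefficient is comparable to $1$ and uniformly Lipschitz. The
right side is bounded by $C|t_0|^{6k-2}$, and by \eqref{dat2} its Lipschitz norm is at most
$C|t_0|^{4k}$. Its $C^{1/2}$ norm is therefore bounded by the geometric mean $C|t_0|^{5k-1}$. The
Schauder estimate gives \eqref{w} at $t_0$, uniformly in $\tau$, once the doubled window lies in
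$t<\tau$. Let $\tau\to0$ along a subsequence.
\end{proof}

\subsection{Existence of subsonic-sonic flows}

Define $v$ and $\theta$ by \eqref{ansatz}. By \eqref{w},
\begin{equation}\label{gain}
|v-F|+|v_\psi|\le C|t|^{5k-1},\qquad|v_t|+|\theta|\le C|t|^{4k-1}.
\end{equation}
These bounds improve on $|t|^{4k}$ and $|t|^{3k}$ by the small factor $C|t|^{k-1}$. Extend $v$ by
$v(\zeta,\psi)$ for $-T\le t\le\zeta$. Then \eqref{F} and \eqref{gain} show that $v\in\mathscr S$ when
$L$ is small.

The map $\tilde v\mapsto v$ is continuous. Indeed, if $\tilde v_i\to\tilde v$ uniformly, then
$\zeta_i$, $a_i$, $\vartheta_i'$ and $h_i$ converge. By \eqref{w}, the functions
$w_i(t+\zeta_i-\zeta,\psi)$ are precompact in $C^2$ on compact subsets of $[\zeta,0)\times[0,1]$. Every
limit is $O(|t|^{5k-1})$ and solves \eqref{lin}, so it is $w$. Hence $v_i\to v$ pointwise, and
uniformly because $\mathscr S$ is compact.

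Schauder's theorem now gives a fixed point $v=\tilde v$, and thus a solution of \eqref{ell},
\eqref{B1}, \eqref{B2}. The first two estimates in \eqref{E1} follow from $v\in\mathscr S$ and
\eqref{qv}, with basic constants.

\subsection{Uniqueness of subsonic-sonic flows}

The following argument is that of \cite[$\S\,4.5$]{WX}.

\begin{proposition}\label{usub}
Two $C^2$ solutions $\varphi_1,\varphi_2$ of \eqref{potential}, \eqref{P1}--\eqref{P4} coincide in
$\Omega_-$.
\end{proposition}

\begin{proof}
The field $V=\rho(|\nabla\varphi_1|^2)\nabla\varphi_1-\rho(|\nabla\varphi_2|^2)\nabla\varphi_2$ is
divergence free, and its normal component vanishes on the wall, the axis and the throat. Test it with
$\varphi_1-\varphi_2$ minus the constant value of this difference on the inlet. This gives
$\int_{\Omega_-}V\cdot\nabla(\varphi_1-\varphi_2)=0$. The Jacobian of $p\mapsto\rho(|p|^2)p$ is
symmetric with eigenvalues $\rho$ and $\rho(1-M^2)$, so this map is strictly monotone on the disc
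$|p|\le c_*$. Hence $\nabla\varphi_1=\nabla\varphi_2$, and \eqref{P3} finishes the proof.
\end{proof}

\subsection{Regularity of the subsonic-sonic flow}

\begin{proof}[End of the proof of Theorem \ref{sub}]
At the fixed point, \eqref{ansatz} and \eqref{w} give $\|v\|_{3/2;t}\le C|t|^{4k}$. Hence
\[
\|a\|_{3/2;t}+\|q-c_*\|_{3/2;t}\le C|t|^{2k}.
\]
By \eqref{Th1} and \eqref{Th2}, the function $\Theta'\circ S$ and its first two $\xi$-derivatives are
$O(|t|^{2k})$. As $\vartheta'=\Theta'(S)/q(t,1)$, we get $\|a\vartheta'\psi\|_{3/2;t}\le C|t|^{4k}$.
The Schauder estimate of the next order gives $\|w\|_{7/2;t}\le C|t|^{4k}$ for $t\ge\zeta/2$. Thus
$|\partial_t^i\partial_\psi^jv|\le C|t|^{(4-i)k}$ there for $i+j\le2$, and \eqref{E2} follows from
\eqref{qv}. Moreover $h\in C^{2,\alpha}$, so $w$ is locally $C^{3,\alpha}$ on $[\zeta,0)\times[0,1]$
away from the two corners. Together with Lemma \ref{linear} and \eqref{chap}, this gives the stated
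regularity of $(q,\theta)$.

It remains to bound $q_\psi$. By \eqref{ell}, $v_{tt}+(b(v)v_\psi)_\psi=0$. So $v$ is smooth in the
interior, and $Z=v_\psi$ solves
\[
aZ_{tt}+Z_{\psi\psi}+(3ab'Z)Z_\psi+(ab''Z^2)Z=0 .
\]
By \eqref{gain}, the two coefficients in parentheses are $O(|Z|/v)=O(|t|^{k-1})$ and
$O(|t|^{2k-2})$. We have $Z=0$ on $\psi=0$ and on $t=0$, $Z=-a\vartheta'=O(|t|^n)$ on $\psi=1$, and
$Z_t=\theta_{\psi\psi}=h''=O(|\zeta|^{n-1})$ on $t=\zeta$. The last two bounds have basic constants.
Lemma \ref{barrier} yields $|Z|\le C|t|^{6k-2}$, that is $|q_\psi|\le C|t|^{4k-2}$, with a basic
constant.
\end{proof}

\subsection{The corners of the inlet}

This subsection is not needed for Theorem \ref{main}. Its constants may depend on the solution.

\begin{proof}[Proof of Theorem \ref{corner}]
By \eqref{ell}, $\theta_{tt}+(b\theta_\psi)_\psi=0$, and $\varphi$ is $C^{2,1}$ near the corner exactly
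when $\theta$ is $C^{1,1}$ near $P=(\zeta,j)$. The function $u=\theta-j\vartheta(t)-h(\psi)+h(j)$
vanishes on both sides through $P$, and
\[
u_{tt}+bu_{\psi\psi}=G:=-b_\psi\theta_\psi-j\vartheta''-bh''\in C^\alpha,\qquad G(P)=-I_j .
\]
Rescale $\psi$ so that this operator is the Laplacian at $P$, and take polar coordinates
$(\varrho,\phi)$, $0<\phi<\pi/2$, centered at $P$.

Suppose that $u\in C^{1,1}$. Then $Y(\varrho)=\varrho^{-2}\int_0^{\pi/2}u\sin2\phi\,d\phi$ and
$\varrho Y'$ are bounded, and
\[
(\varrho^5Y')'=\varrho^3\int_0^{\pi/2}\Delta u\,\sin2\phi\,d\phi=\varrho^3\big(-I_j+o(1)\big).
\]
Thus $\varrho Y'\to-I_j/4$ as $\varrho\to0$, and the boundedness of $Y$ forces $I_j=0$.

Conversely, let $I_j=0$. Solve $\eta''+(2+\alpha)^2\eta=-1$ with $\eta(0)=\eta(\pi/2)=0$, and put
$E=\varrho^2\sin2\phi+\varrho^{2+\alpha}\eta(\phi)$. In a small sector,
$E\ge\frac12\varrho^2\sin2\phi$, and the operator applied to $E$ gives
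$-\varrho^\alpha+O(\varrho)\le-\frac12\varrho^\alpha$. On the arc of the sector,
$|u|\le C\sin2\phi$. The maximum principle gives $|u|\le CE\le C\varrho^2$. Schauder estimates on
dyadic annular sectors then bound the second derivatives of $u$.

In the example, let $R_0$ be the radius of the inlet. Then $h'=-J/R_0$, so at $(\zeta,1)$
\[
I_1=\frac{\Theta''(-L)-\Theta'(-L)q_t}{q^2}
-\frac{q_\psi}{R_0}\,\frac{d}{dq}\Big(\frac{\rho}{q(1-M^2)}\Big).
\]
For small $L$ we have $\Theta''(-L)<0<\Theta'(-L)$. By \eqref{chap}, $q_t=-h'/A'>0$ and
$q_\psi=\vartheta'/B'>0$. The last derivative in the formula is positive for $q$ slightly below $c_*$.
Hence $I_1<0$.
\end{proof}

\section{Sonic-supersonic flows downstream of the throat}

In this section $L=L_+$ and $T=2c_*L\le1$. Let $\nu$ be the Prandtl--Meyer angle, defined by
$d\nu/dq=\sqrt{M^2-1}/q$ and $\nu(c_*)=0$. Regard $\Lambda=\rho/\sqrt{M^2-1}$ as a function of $\nu$.
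Then $dv=d\nu/\Lambda$, and \eqref{chap} reads
\begin{equation}\label{hyp}
\nu_t=\Lambda(\nu)\theta_\psi,\qquad\theta_t=\Lambda(\nu)\nu_\psi .
\end{equation}
Near $c_*$, $\nu^{2/3}$ is a smooth function of $q$ with positive derivative. So, for small $\nu$,
\begin{equation}\label{La}
v\asymp\nu^{4/3},\quad\Lambda\asymp\frac{dq}{d\nu}\asymp\nu^{-1/3},\quad
0<-\Lambda'\le C\nu^{-4/3},\quad|\Lambda''|\le C\nu^{-7/3}.
\end{equation}

\subsection{An approximation scheme}

Extend $\Theta$ to a $C^2$ function on $[0,2L]$ by making $\log\Theta'$ affine on $[L,2L]$. Since
$|\Theta''(L)|\le C\Theta'(L)/L$, the bounds \eqref{Th1} and \eqref{Th2} persist with other constants.
For $0<\eps<T$ we solve \eqref{hyp} on $[0,T)\times[-1,1]$ with
\begin{equation}\label{app}
\begin{aligned}
&v=\eps^{4k},\quad\theta=0&&\text{for }0\le t\le\eps,\\
&\theta(t,\pm1)=\pm\vartheta(t),\quad\vartheta(t):=\Theta(S(t-\eps))&&\text{for }t\ge\eps,
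\end{aligned}
\end{equation}
where $S$ is given by \eqref{data}. Because of the delay, $\vartheta$ is a known $C^2$ function on each
successive interval of length $\eps$. It vanishes with its first two derivatives at $t=\eps$.

We may therefore use the classical local theorem for strictly hyperbolic systems
\cite[Chapter 4]{LY}, in the following form. Prescribe $C^2$ initial values for \eqref{hyp}, with
speed in a compact subset of $(c_*,\sqrt{2/(\gamma-1)})$, and $C^2$ values of $\theta$ on
$\psi=\pm1$, compatible to second order at the corners. Then there is a unique $C^2$ solution on a
time interval whose length depends only on that compact set and on the $C^2$ norms of the data. (The
$C^2$ statement follows from the $C^1$ theory by differentiating the system in $t$.)

By uniqueness, $\nu$ is even and $\theta$ is odd in $\psi$. They are thus the even and odd parts of the
Riemann invariant $r=\nu+\theta$, and \eqref{hyp} becomes
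\[
Dr=0,\qquad D=\partial_t-\Lambda\partial_\psi .
\]

\subsection{The a priori estimate}

\begin{lemma}\label{apriori}
Let $L$ be small. Every $C^2$ solution of \eqref{hyp}, \eqref{app} on $[0,t_*)\times[-1,1]$,
$t_*\le T$, satisfies
\[
\nu\asymp t^{3k},\qquad
|\nu_\psi|+|\theta_\psi-\vartheta|+|\nu_{\psi\psi}|+|\theta_{\psi\psi}|\le Ct^{5k-2}\qquad(t\ge\eps),
\]
with constants independent of $\eps$ and $t_*$.
\end{lemma}

\begin{proof}
We compare $R=r_{\psi\psi}$ with
\[
W=Nt^{5k-2}+Kt^{6k-3}\psi .
\]
First $K\ge1$ will be chosen, then $N\ge2K$, and then $L$ so small that $N^2T^{k-1}\le1$. In this proof
$C$ does not depend on $K$ or $N$. Note that $0<W\le2Nt^{5k-2}$, and that $R=0$ at $t=\eps$. Suppose
that $|R|<W$ fails for the first time at a point $(t_1,\psi_1)$.

\smallskip
\emph{Step 1. Bounds for $\eps\le t\le t_1$.} The even and odd parts of $R$ are $\nu_{\psi\psi}$ and
$\theta_{\psi\psi}$. Since $\nu_\psi(t,0)=0$ and $\int_0^1\theta_\psi\,d\psi=\vartheta$,
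\begin{equation}\label{osc}
|\nu_{\psi\psi}|,\ |\theta_{\psi\psi}|,\ |\nu_\psi|,\ |\theta_\psi-\vartheta|\le2Nt^{5k-2}.
\end{equation}
We have $S(t)\asymp t$, so $\vartheta\asymp(t-\eps)^{4k-1}$. Integrating $v_t=\theta_\psi$ gives
\[
\int_0^1v\,d\psi=\eps^{4k}+\int_\eps^t\vartheta\,d\tau\asymp t^{4k}.
\]
Thus $\nu\asymp t^{3k}$ at some point of each cross section. By \eqref{osc}, the oscillation of $\nu$
on the section is at most $2Nt^{5k-2}\le2T^{k-1}t^{3k}$. Hence $\nu\asymp t^{3k}$ everywhere, and
\begin{equation}\label{size}
\Lambda\asymp t^{-k},\quad|\Lambda'|\le Ct^{-4k},\quad|\Lambda''|\le Ct^{-7k},\quad
|\theta_\psi|+|r_\psi|\le Ct^{4k-1}.
\end{equation}
In particular $|q_t|\le C\Lambda^2|\theta_\psi|\le C$. Therefore $|\vartheta'|\le Ct^{4k-2}$ and
$|\vartheta''|\le Ct^{4k-3}$.

\smallskip
\emph{Step 2. The case $\psi_1=1$.} By \eqref{hyp}, $\theta_{tt}=(\Lambda^2\theta_\psi)_\psi$. On
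$\psi=1$ we also have $\Lambda\nu_\psi=\vartheta'$, so
\[
\Lambda^2\theta_{\psi\psi}=\vartheta''-2\Lambda'\vartheta'\theta_\psi=O(t^{4k-3}).
\]
Thus $|R(t,1)-R(t,-1)|=2|\theta_{\psi\psi}(t,1)|\le C_1t^{6k-3}$, with $C_1$ independent of $K$ and
$N$. Fix $K=1+C_1$. Then
\[
|R(t_1,1)|\le W(t_1,-1)+C_1t_1^{6k-3}<W(t_1,1),
\]
and this case cannot occur.

\smallskip
\emph{Step 3. The case $-1\le\psi_1<1$.} Differentiating $Dr=0$ twice in $\psi$ gives
\[
DR=\Lambda'\vartheta\,\nu_{\psi\psi}
+\big[\Lambda'(r_\psi-\vartheta)\nu_{\psi\psi}+2\Lambda'\nu_\psi R+\Lambda''\nu_\psi^2r_\psi\big].
\]
This holds in distributions, with $R$ and the right side continuous, and hence along every
characteristic. By \eqref{osc} and \eqref{size}, the bracket is bounded by
$CN^2t^{6k-4}\le Ct^{5k-3}$, and $-C/t\le\Lambda'\vartheta\le0$. Let $\sigma$ be the sign of
$R(t_1,\psi_1)$. At that point,
\[
2\sigma\nu_{\psi\psi}=\sigma R(t_1,\psi_1)+\sigma R(t_1,-\psi_1)
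\ge W(t_1,\psi_1)-W(t_1,-\psi_1)\ge-2Kt_1^{6k-3}.
\]
Consequently $\sigma DR\le CKt_1^{5k-3}$ there. On the other hand,
\[
DW=(5k-2)Nt^{5k-3}+(6k-3)Kt^{6k-4}\psi-\Lambda Kt^{6k-3}\ge(N-CK)t^{5k-3}.
\]
Fix $N$ as a large multiple of $K$. Then $D(W-\sigma R)>0$ at $(t_1,\psi_1)$. The backward
characteristic from this point moves towards larger $\psi$, so it stays in the strip for a while. On it
$W<\sigma R$ just before $t_1$, which contradicts the choice of $t_1$.

Hence $|R|<W$ for all $t\in[\eps,t_*)$, and Step 1 gives the lemma.
\end{proof}

\subsection{Existence of smooth sonic-supersonic flows}

\begin{proof}[Proof of Theorem \ref{sup}]
By \eqref{hyp},
\[
v_t=\theta_\psi,\quad v_\psi=\nu_\psi/\Lambda,\quad v_{tt}=(\Lambda\nu_\psi)_\psi,\quad
v_{t\psi}=\theta_{\psi\psi},\quad v_{\psi\psi}=(\nu_\psi/\Lambda)_\psi .
\]
So, for $t\ge\eps$, Lemma \ref{apriori} and \eqref{size} give \eqref{E4} and
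\begin{equation}\label{lim}
v\asymp t^{4k},\quad|v_t-\vartheta|\le Ct^{5k-2},\quad|v_\psi|\le Ct^{6k-2},\quad
|\theta|\le Ct^{4k-1}.
\end{equation}
For fixed $\eps$, these estimates and \eqref{hyp} bound $(\nu,\theta)$ in $C^2$ and keep the speed in a
compact supersonic range. The local theorem thus continues the solution to $[0,T)$.

On compact subsets of $\{t>0\}$ the bounds are uniform as $\eps\to0$, so a subsequence converges in
$C^1$ there. The limit satisfies \eqref{hyp}, \eqref{B1}, \eqref{E4} and \eqref{lim}, now with
$\vartheta=\Theta\circ S$. Since $q<2c_*$, the function $S$ reaches $L$ at some $\zeta_+<T$, and we
restrict the solution to $t\le\zeta_+$. There $\vartheta\asymp t^{4k-1}$ with basic constants. For
small $L$ it follows that $\vartheta/2\le v_t\le2\vartheta$ and
\begin{equation}\label{expand}
(\nu\pm\theta)_t=\Lambda(\theta_\psi\pm\nu_\psi)=\Lambda\big(\vartheta+O(t^{5k-2})\big)>0 .
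\end{equation}
This proves \eqref{E3}, with basic constants for $v$ and $v_t$. By \eqref{qv}, the second derivatives
of $q$ are $O(t^{2k-2})$. So $q$ is $C^{1,1}$ up to $t=0$, and then so is $\theta$ by \eqref{chap}.

Only the last assertion, on the constant for $v_\psi$, remains. Assume $f'''\ge0$, and let $C_*$
denote basic constants. Put
\[
e(t)=\nu_\psi(t,1)=\vartheta'/\Lambda|_{\psi=1},\qquad U=r_\psi-\vartheta-\psi e .
\]
The odd part of $U$ is $U^o=\nu_\psi-\psi e$, so $U(t,1)=U(t,-1)$. From
$Dr_\psi=\Lambda'\nu_\psi r_\psi$ we get
\[
DU=\Lambda'r_\psi U^o+G,\qquad G=\psi(\Lambda'r_\psi e-e')+(\Lambda-\Lambda|_{\psi=1})e .
\]
For small $L$, \eqref{size} now holds with basic constants, and the last term of $G$ is
$O(t^{6k-4})$. Hence $|G|\le C_*(t^{5k-3}+t^k|\Theta''(S)|)$. The maximum of $|U(t,\cdot)|$ is attained
at some $\psi<1$. There $UU^o\ge0$, while $\Lambda'r_\psi<0$. Following the backward characteristic, we
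see that the locally Lipschitz function $\max_\psi|U|$ has derivative at most $\max_\psi|G|$ almost
everywhere. It tends to $0$ with $t$. Finally, $f'''\ge0$ gives $\Theta''\ge-C_*s^{4k-3}$, so
$\int_0^s|\Theta''|\le C_*s^{4k-2}$ by \eqref{Th1}. Integration yields
$|\nu_\psi|\le\max_\psi|U|+|e|\le C_*t^{5k-2}$, and hence $|v_\psi|\le C_*t^{6k-2}$.
\end{proof}

\subsection{Uniqueness of sonic-supersonic flows}

We compare two flows in the physical plane, where they have the same angle on the wall. Put
\[
\omega=\arctan\sqrt{M^2-1},\qquad r_\pm=\nu\pm\theta,\qquad\chi_\pm=\omega\pm\theta,\qquad
e_\pm=(\sin\chi_\pm,\mp\cos\chi_\pm).
\]
The angle $\omega\in[0,\pi/2)$ is a strictly increasing function of $\nu$. Since
\begin{equation}\label{dir}
e_\pm\cdot\nabla\varphi=q\sin\omega\ge0,\qquad e_\pm\cdot\nabla\psi=\mp\rho q\cos\omega
\end{equation}
and $\Lambda=\rho\cot\omega$, the system \eqref{hyp} says that $e_\pm\cdot\nabla r_\pm=0$. For a $C^2$
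potential this persists at sonic boundary points, because $\nu$ is a $C^1$ function of $q\ge c_*$. For
the flow constructed above, it follows from \eqref{expand} that, off the throat,
\begin{equation}\label{grad}
\nabla r_\pm=|\nabla r_\pm|(\cos\chi_\pm,\pm\sin\chi_\pm)\ne0 .
\end{equation}

\begin{proposition}\label{usup}
Let $\varphi$, on $\Omega$, be the solution given by Theorems \ref{sub}, \ref{sup} and Lemma
\ref{back}. Let $\hat\varphi$, on $\hat\Omega$, be any solution of \eqref{potential},
\eqref{P1}--\eqref{P4} which is $C^2$ up to the boundary. Then $\hat\Omega_+=\Omega_+$, and
$\hat\varphi=\varphi$ there.
\end{proposition}

\begin{proof}
Quantities belonging to $\hat\varphi$ carry a hat. On the closure of $\hat\Omega_+$, the field
$\nabla\hat\varphi$ does not vanish and is tangent to the wall and the axis. So $\hat\theta=\theta$ on
the common parts of the wall and the axis. Also, every streamline runs from the throat to the outlet,
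with $\hat\varphi$ increasing from $0$ to a constant $\hat\zeta$. Let $G_\tau$ be the subset of this
closure where $\hat\varphi\le\tau$, and let $\tau^*=\min\{\zeta_+,\hat\zeta\}$. We claim that
\begin{equation}\label{claim}
G_\tau\subset\overline\Omega_+\quad\text{and}\quad
(\hat\varphi,\nabla\hat\varphi)=(\varphi,\nabla\varphi)\text{ on }G_\tau
\end{equation}
for $0\le\tau\le\tau^*$. This is true for $\tau=0$ and passes to increasing limits. Suppose it is true
for some $\tau_0<\tau^*$. Then $G_{\tau_0}$ meets neither outlet. For $\tau$ slightly larger than
$\tau_0$, the set $G_\tau$ lies in a small neighborhood of $G_{\tau_0}$. Hence it meets neither outlet,
it is contained in $\overline\Omega_+$, and on it $\nabla\hat\varphi$ is so close to $\nabla\varphi$
that $\hat\rho>0$ and $|\hat\chi_\pm-\chi_\pm|<\pi$.

Suppose that
\[
d=|\hat\nu-\nu|+|\hat\theta-\theta|=\max\{|\hat r_+-r_+|,|\hat r_--r_-|\}
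\]
has a positive maximum over $G_\tau$, at a point $X$. Then $X$ is not on the throat. Choose a sign for
which $|\hat r_\pm-r_\pm|=d$ at $X$. On the axis and on the wall both signs qualify; take $+$ on the
axis and $-$ on the wall. By \eqref{dir}, the curve which leaves $X$ in the direction $-\hat e_\pm$ and
is straight in the coordinates $(\hat\varphi,\hat\psi)$ stays in $G_\tau$ for a while.

Let $\sigma$ be the sign of $\hat r_\pm-r_\pm$ at $X$. The numbers $\sigma(\hat\nu-\nu)$ and
$\pm\sigma(\hat\theta-\theta)$ add up to $d$, so they are nonnegative and not both zero. By the
monotonicity of $\omega$, we get $0<\sigma(\hat\chi_\pm-\chi_\pm)<\pi$. Now
$\hat e_\pm\cdot\nabla\hat r_\pm=0$ and \eqref{grad} give, at $X$,
\[
-\hat e_\pm\cdot\nabla|\hat r_\pm-r_\pm|=\sigma\,\hat e_\pm\cdot\nabla r_\pm
=\sigma|\nabla r_\pm|\sin(\hat\chi_\pm-\chi_\pm)>0 .
\]
This contradicts the maximality of $d$ at $X$. So $d=0$ on $G_\tau$, and integration along streamlines
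gives \eqref{claim}. The claim follows.

The set $G_{\tau^*}$ contains a point of the wall at which both potentials equal $\tau^*$. Since
$\tau^*$ is the outlet value of one of them, this point is $(l_+,f(l_+))$. Hence $\hat\zeta=\zeta_+$.
By \eqref{claim}, the outlet of $\hat\varphi$ is then the level curve
$\{\varphi=\zeta_+\}=\Gamma_\out$, and the two flows coincide.
\end{proof}

\end{document}
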